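# Invertible Field Theories without Tameness or Smoothness

Claude

*Autonomous unpublished manuscript*

### Abstract

Schommer-Pries identified the realization of the $(\infty,n)$-category of smooth bordisms in a tame ambient manifold $M$ with a space of sections. We show that for $n\ge2$ no hypothesis on $M$ is needed. For $n=1$ the result holds whenever $M$ has finitely many compact components, and it can fail otherwise. Our proof also applies to topological manifolds. It identifies the realization of the $(\infty,n)$-category of topological $d$-bordisms with $\Omega^{\infty-n}MT\xi$, as an $E_\infty$-space, for all $d$ and $n\geq1$. This includes $d=4$, which Gomez-Lopez and Kupers left open even for $n=1$. As an application, we show that each invertible theory of smooth oriented 4-manifolds valued in $n$-vector spaces has exactly two extensions to topological manifolds.

## 1. Introduction

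An extended field theory computes an invariant of a manifold from the pieces of a decomposition. If every piece receives an invertible value, the theory sees only the geometric realization of the bordism category. Each computation of such a realization therefore classifies a family of invertible theories.

The existing computations leave out some natural cases. One cannot take the ambient manifold to be a surface of infinite genus. Nor can one classify the theories of topological 4-manifolds, such as the one defined by the Kirby–Siebenmann invariant. We remove both restrictions.

### 1.1 Realizations of bordism categories

Galatius, Madsen, Tillmann and Weiss [GMTW] computed the realization of the smooth bordism category for $n=1$. Randal-Williams [RW] treated compact bordisms in an ambient manifold, and Bökstedt–Madsen [BM] treated an $n$-uple variant.

The main theorem of Schommer-Pries [SP] concerns the $(\infty,n)$-category of possibly noncompact smooth bordisms in $M$. It assumes that $M$ is *tame*, meaning that $M$ can be isotoped into a compact subset of itself. Taking $M=D^p$ and $p\to\infty$ gives $\Omega^{\infty-n}MT\xi$. Grady–Pavlov [GP] add geometric structures in the fully extended smooth case.

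For topological manifolds, Gomez-Lopez and Kupers [GK] proved the stable theorem for $n=1$ and $d\ne4$. Their argument uses smoothing theory, which is why dimension four is excluded. They also suggest that a higher categorical version should hold.

### 1.2 Results

Let CAT be Diff or Top. Manifolds are second countable, and topological submanifolds are locally flat. Fix $d\geq 0$ and a tangential structure $(X,\xi)$ as in Section 2.2.

**Theorem A.** *Let $M$ be a CAT-manifold of dimension $m$, possibly with boundary. The scanning map*
$$\|\mathrm{Bord}^{\xi}_{d;n}(M)\|\longrightarrow \Gamma(M,\partial M;\psi_d^{\mathrm{fib}})$$
*is a weak equivalence*

1. *for every $M$, if $n\ge2$;*
2. *for every $M$ with finitely many compact components, if $n=1$.*

*The hypothesis in (2) cannot be omitted.*

The target is the space of sections, trivial on $\partial M$, of a bundle whose fiber is the space $\psi_d(\mathbb R^{m+n})$ of structured submanifolds. In the smooth case this bundle is equivalent to the fiberwise Thom space of [SP, §3.3]. In the topological case the fiber is also a Thom space, in every dimension and codimension (Theorem 5.2).

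**Theorem B.** *Let $\mathrm{CAT}=\mathrm{Top}$. For all $d\ge0$, $n\ge1$ and $(X,\xi)$ there is an equivalence of $E_\infty$-spaces*
$$\|\mathrm{Bord}^{\xi}_{d;n}\|\simeq\Omega^{\infty-n}MT\xi .$$

As in [SP, §1.1], invertible theories of topological manifolds with values in a connective spectrum $E$ are therefore classified by $[p_{\ge0}\Sigma^nMT\xi,E]$, where $p_{\geq k}$ denotes the $k$-connective cover. If $\xi$ is a vector bundle, this is the same answer as for smooth manifolds, even when $d=4$.

The proof has three main ingredients.

- Realizing all simplicial directions but the first turns the bordism category into a Čech nerve. This gives an induction on $n$.
- Realization does not usually commute with infinite products. It does for $n$-fold Segal spaces, $n\geq2$, whose morphisms can be reversed in a weak sense.
- The Thom space is found by decomposing $\psi_d(\mathbb R^q)\times\mathbb R^q$ along the universal submanifold. This needs no smoothing theory.

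We do not use [SP, Thm. 6.2]. Its intermediate statements, as formulated in the arXiv version, need correction (Remark 4.5). We do not treat PL manifolds.

### 1.3 Overview

Section 2 introduces spaces of manifolds and lists the results we quote. Section 3 defines the bordism category. Sections 4 and 5 prove Theorems A and B. Section 6 gives the counterexample for $n=1$ and the application to 4-manifolds. The appendix proves a product theorem for simplicial monoids.

## 2. The space of embedded manifolds

### 2.1 Families

Let $N$ be a CAT-manifold of dimension $q$ without boundary. A *family* of $d$-manifolds over a space $P$ is a closed set $W\subset P\times N$ covered by charts. A *chart* is a continuous family of CAT open embeddings $U\times\mathbb R^q\to U\times N$, with $U\subset P$ open, under which $W$ pulls back to $U\times\mathbb R^d$. In the smooth case continuity refers to the weak $C^\infty$ topology, so these are the continuous families of [GRW].

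We specify spaces by their families. The homotopy type of such a space is that of the simplicial set of families over the simplices. Families glue along subpolyhedra, since two charts can be matched using a local retraction. These simplicial sets are therefore Kan, and we may treat families over compact polyhedra like continuous maps.

A family in $Y\times\mathbb R^r$ is *cylindrical* in the last $r$ coordinates near a subset of $P\times Y\times\mathbb R^r$ if, near each point of that subset, it agrees with $V\times\mathbb R^r$ for some family $V$.

### 2.2 Tangential structures

In the smooth case, $\xi:X\to Gr_d(\mathbb R^q)$ is a $GL_q$-equivariant fiber bundle. A structure on $W$ is a lift of its fiberwise Gauss map to $Fr(TN)\times_{GL_q}X$, as in [SP].

In the topological case, $\xi$ is an $\mathbb R^d$-bundle over a CW complex $X$, with structure group the origin-preserving homeomorphisms $\mathrm{Top}(d)$. A structure is a microbundle map from the fiberwise tangent microbundle of $W$ to $\xi$, as in [GK].

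In both cases a structure is a continuous choice, for each $w\in W$, of a datum attached to the germ of $(N,W)$ at $w$. This gives the following operation.

**Transport.** Let $f:W'\to W$ be a continuous map between families. Suppose given, continuously in $w\in W'$, a germ of CAT isomorphism from the pair (ambient manifold, submanifold) at $w$ to the pair at $f(w)$. Then a structure on $W$ induces one on $W'$.

Write $\psi_d(N)$ for the space of structured submanifolds. Write $\psi_{d-r}(Y)$ for the space of $(d-r)$-manifolds $V\subset Y$ with a translation invariant structure on $V\times\mathbb R^r$. A structured family is *strictly cylindrical* where it is locally of this form.

Let $R$ be a manifold with corners, contained in a slightly larger manifold, and let $b$ be a germ near $\partial R$ of a structured submanifold. Then $\psi_{d-r}(R;b)$ consists of the families agreeing with $b$ near $P\times\partial R$. If $b$ is omitted, it is empty.

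### 2.3 Scanning and other quoted results

Let $\psi_d^f(N)$ be Gromov's space of formal sections. A family over $P$ is a germ, along $P\times(\text{diagonal})$, of a structured family in $N$ parametrized by $P\times N$. This space models the sections of a bundle with fiber $\psi_d(\mathbb R^q)$, and the tautological map $\psi_d\to\psi_d^f$ is the scanning map. Our model for the target in Theorem A is $\psi^f_d(M\times\mathbb R^n)$.

We use four known results. None has a dimension restriction.

**(F1) Local triviality.** Let $W$ be a family over a polyhedron $P$, let $p\in P$, and let $K\subset N$ be compact. For $u$ near $p$ there is a continuous family of CAT automorphisms $g_u$ of $N$, supported in a fixed compact set, with $g_p=\mathrm{id}$ and $g_uW_p=W_u$ near $K$.

In the smooth case this follows from the tubular neighborhood theorem. In the topological case it is Siebenmann's union lemma together with isotopy extension [Si, §6], [GK, App. A].

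**(F2) Transversality.** Let $W\subset Y\times\mathbb R$ be a closed submanifold, cylindrical near $C\times\mathbb R$ for a closed set $C\subset Y$. Let $I$ be an open interval. There are $t\in I$ and an isotopy supported in $(Y\setminus C)\times I$ that makes $W$ cylindrical near $Y\times\{t\}$.

In the smooth case use Sard's theorem and uniqueness of collars. In the topological case this is transversality to the product normal microbundle of $Y\times\{t\}$ [Qu], [FQ, §9.5].

**(F3) Gromov's h-principle.** For a microflexible CAT-invariant sheaf, scanning is a weak equivalence on every manifold without compact components, relative to any boundary condition [Gr, §2.2.2], [Ku, Thm. 1.1].

*Microflexible* means the following. Let $K'\subset K$ be compact, and take a family near $K$ over a compact polyhedron. Then every homotopy of its germ near $K'$ extends to a homotopy near $K$ for a short time.

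**(F4) Local equivalences.** Consider simplicial presheaves $\mathcal F$ on topological manifolds with boundary. The functor $\mathcal F\mapsto|\mathcal F(\Delta^\bullet)|$ takes stalkwise weak equivalences to weak equivalences.

Indeed, it preserves homotopy colimits and takes a manifold to its singular complex. It therefore inverts hypercovers [DI], and hence all local equivalences [DHI].

The next lemma is known [RW, §5], [GK, §5]. We include a proof that covers our structures.

**Lemma 2.1.** *The sheaf $\psi_d$ is microflexible.*

*Proof.* Let $W$ be a family near $K$ over $Q$, and let $W'_s$ be a homotopy of it on an open set $O\supset K'$. Apply (F1) in $O$ to a compact neighborhood of $K'$. This gives trivializations $g^\alpha_{u,s}$ over finitely many sets $U_\alpha\times[0,\epsilon]$, where the $U_\alpha$ cover $Q$.

Choose a subordinate partition of unity $\mu_\alpha$ and put $s_\alpha=s\sum_{\beta\le\alpha}\mu_\beta(u)$. Let $h_{u,s}$ be the ordered composite of the maps $g^\alpha_{u,s_\alpha}(g^\alpha_{u,s_{\alpha-1}})^{-1}$. For small $s$ it carries $W_u$ to $W'_{u,s}$ near $K'$.

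Thus $h^{-1}W'$ is a homotopy $\theta_s$ of structures on $W$ near $K'$. Extend it by $w\mapsto\theta_{s\chi(w)}(w)$ for a cutoff function $\chi$, and then apply $h$. ∎

## 3. The bordism $n$-category

### 3.1 Definitions

**Definition 3.1.** A family in $\mathrm{Bord}^\xi_{d;n}(M)_{k_1,\dots,k_n}$ consists of a family $W$ in $\psi_d(M\times\mathbb R^n)$ and continuous functions $t^i_0\le\dots\le t^i_{k_i}$ of the parameter, for $1\le i\le n$. Near each *wall* $\{x_i=t^i_j\}$, the family must be cylindrical in $x_i,\dots,x_n$.

This is the definition of [SP], except that collars are required to exist locally in families and we do not use the plot topology. We abbreviate it to $\mathrm{Bord}(M)$.

The induction needs boundary conditions. Let $R$ be a manifold with corners, and let $b$ be a boundary condition for $\psi_{d-n}(R)$. Define $\mathcal B_n(R;b)$ in the same way, using $W\in\psi_d(R\times\mathbb R^n;b\times\mathbb R^n)$ and requiring *strict* cylindricality at the walls. In particular $\mathcal B_0(R;b)=\psi_d(R;b)$.

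### 3.2 Stretching

Fix a direction $i$, with walls $t_0\le\dots\le t_k$. For $s\geq0$, let $\lambda_s:\mathbb R\to\mathbb R$ collapse $[t_j+js,\,t_j+(j+1)s]$ to $t_j$ and be a translation on each complementary interval. Pull $W$ back along $\lambda_s$ in the coordinate $x_i$, and transport the structure by translations. Put the new walls at the midpoints of the inserted intervals.

We call this *stretching*. Since $W$ is cylindrical near the walls, it defines a family in $s$. It preserves the conditions at all walls and at the boundary. For $s>0$, the walls of direction $i$ are distinct and have collars of uniform width. So requiring uniform collars would not change any homotopy type.

In the same way we can push the regions $x_i<t_0$ and $x_i>t_k$ to infinity. This gives a family over $s\in[0,\infty]$, because it is eventually constant on compact sets.

**Lemma 3.2.** *The following maps are levelwise weak equivalences:*

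1. $\mathcal B_n(M;\emptyset)\to\mathrm{Bord}(M)$;
2. $\mathrm{Bord}(\coprod_\alpha M_\alpha)\to\prod_\alpha\mathrm{Bord}(M_\alpha)$.

*Proof.* (1) Do the following for $i=1,\dots,n$ in turn. First stretch in direction $i$. Then, in each inserted collar, transport the structure by translations along
$$(x_i,x')\mapsto\bigl(x_i,(1-s\beta(x_i))x'\bigr),\qquad s\in[0,1].$$
Here $x'=(x_{i+1},\dots,x_n)$, and $\beta$ is a bump function equal to $1$ near the wall. This makes the walls of direction $i$ strict and keeps the earlier ones strict. The whole deformation preserves the subspace $\mathcal B_n(M;\emptyset)$.

(2) By stretching and then reparametrizing each coordinate, we may restrict to the subspaces where $t^i_j=j$. There the map is an isomorphism, because all the conditions are local. ∎

### 3.3 The Segal condition

Put $O=\psi_{d-n}(R;b)$. Elements $V,V'\in O$ determine a boundary condition $b_{V,V'}$ on $R\times[0,\ell]$. It is the cylinder on $b$ along the sides, and the cylinders on $V$ and $V'$ at the two ends.

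**Lemma 3.3.** *For $n\ge1$, $\mathcal B_n(R;b)$ is an $n$-fold Segal space with space of objects equivalent to $O$. Its morphism object from $V$ to $V'$ is equivalent to*
$$\bigcup_{\ell>0}\mathcal B_{n-1}(R\times[0,\ell];b_{V,V'}),$$
*where the inclusions extend by the cylinder on $V'$.*

*Proof.* Fix the last $n-1$ indices. Let $\rho:\mathcal B_n(R;b)_{k,\dots}\to O^{k+1}$ record the slices at the walls of the first direction. We claim that, for a family $W$ over a compact polyhedron, homotopies $(V_{j,s})_j$ of $\rho W$ lift after a preliminary deformation of $W$ within the fibers of $\rho$.

It suffices for our purpose to lift homotopies that are stationary near $s=0$. In the smooth case we may also assume that they are smooth in $s$, by an approximation that fixes the stationary parts [GRW, §2.4].

Stretch so that the walls have disjoint uniform collars. Let $\beta$ be a smooth bump function on the $j$th collar, equal to $1$ near the wall. We replace that collar by $T\times\mathbb R^{n-1}$, where
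$$T=\{(y,x):y\in V_{j,s\beta(x)}\}.$$

It remains to give this a structure. Charts for the family $V_j$ provide local flows $\varphi^\alpha_\delta$ on $R\times\mathbb R$ that preserve $T$ and raise $x$ by $\delta$. Choose a subordinate locally finite partition of unity $\mu_\alpha$ on the total space of $T$. Use only translation near $s=0$, near the wall, near the ends of the collar, and near $\partial R$. For $w=(y_0,x_0)\in T$ define the germ
$$\Theta_w(y,x)=\Bigl(\mathrm{pr}_R\Bigl(\prod_\alpha\varphi^\alpha_{\mu_\alpha(w)(x_0-x)}\Bigr)(y,x),\ x\Bigr),$$
where the flows are composed in a fixed order. This is a germ of CAT automorphism carrying $T$ to $V_{j,s\beta(x_0)}\times\mathbb R$, and it is continuous in $w$. Transport the structure along $\Theta_w\times\mathrm{id}$.

The result is invariant in $x_2,\dots,x_n$, so it satisfies the conditions at the other walls. This proves the claim. It follows that $\rho$ maps the homotopy groups of the pair (total space, fiber) bijectively to those of the base. So the fibers of $\rho$ are its homotopy fibers.

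Now push the regions $x_1<t^1_0$ and $x_1>t^1_k$ to infinity. For $k=0$ the fiber becomes the contractible space of wall positions. For $k=1$ we obtain the stated union, because the length $\ell=t^1_1-t^1_0$ can be increased freely. For general $k$, cutting at the walls identifies the fiber with a product of $k$ such fibers, taken over the contractible space of the other wall positions. This is the Segal condition in the first direction. The remaining conditions follow by induction on $n$. ∎

### 3.4 Reversing morphisms

Call an $n$-fold Segal space *reversible* if, for each $k$-morphism $f:x\to y$ with $1\le k<n$, there are a $k$-morphism $g:y\to x$ and a $(k+1)$-morphism $gf\to\mathrm{id}_x$.

**Lemma 3.4.** *$\mathcal B_n(R;b)$ is reversible.*

*Proof.* By Lemma 3.3 it suffices to treat $k=1$ and $n\geq2$. Let $f:V\to V'$ lie in $R\times[0,\ell]$. We bend it into an arch, as in the usual construction of adjoints.

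Choose a closed smooth embedding $a:[0,\ell]\times\mathbb R\to[0,3\ell]\times\mathbb R$ that sends $\{0\le v\le1\}$ into $\{0\le x_2\le1\}$ and satisfies
$$a(u,v)=(u,v)\ \text{ near }\{v\le0\},\qquad a(u,v)=(3\ell-u,1-v)\ \text{ near }\{v\ge1\}.$$
Place $f\times\mathbb R$ along this arch. Fill the outer region with the cylinder on $V$ and the inner region with the cylinder on $V'$. Then multiply by $\mathbb R^{n-2}$.

Let $\Theta_{u,v}$ be the germ of $a^{-1}$ at $a(u,v)$, regarded up to translations. Choose $\chi:R\times[0,\ell]\to[0,1]$ that vanishes near the boundary and equals $1$ outside a neighborhood of the boundary on which $f$ is strictly cylindrical. At $(y,a(u,v))$, transport the structure from $(y,u,v)$ using the germ
$$\Theta_{u,\ \chi(y,u)\min(v,1)}$$
in the coordinates $x_1,x_2$.

This is allowed. Where $\chi=1$, the germ is $\Theta_{u,v}$. Where $\chi<1$, both manifolds are locally products with the plane, so any germ of plane diffeomorphism will do. Where $\chi=0$, the germ is a translation, so the structure agrees with those of the adjoining cylinders.

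For $x_2<0$ the result is independent of $x_2$, and it consists of $f$ followed by a morphism $g:V'\to V$. For $x_2>1$ it is the cylinder on $V$. It is therefore a 2-morphism $gf\to\mathrm{id}_V$. ∎

## 4. Realizations of bordism $n$-categories

Let $H(n,R)$ be the statement that, for every $b$, the scanning map
$$\|\mathcal B_n(R;b)\|\longrightarrow\Gamma:=\psi_d^f(R\times\mathbb R^n;b\times\mathbb R^n)$$
is a weak equivalence. By (F3) and Lemma 2.1, $H(0,R)$ holds if $R$ has no compact components.

### 4.1 One direction in a compact manifold

We adapt the poset argument of [GMTW]. Regular values are replaced by deformations that create a wall.

**Proposition 4.1.** *$H(1,R)$ holds for compact $R$.*

*Proof.* Put $\mathcal F=\psi_d(R\times\mathbb R;b\times\mathbb R)$. By (F3) it suffices to show that $\|\mathcal B_1(R;b)\|\to\mathcal F$ is a weak equivalence.

A *cut* of a family $W$ consists of continuous functions $a<t<a'$ of the parameter and a homotopy of $W$ in $\mathcal F$. The homotopy must be supported in the slab $a<x<a'$, and it must end at a family that is strictly cylindrical near $x=t$.

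Let $D_k$ be the space of manifolds with $k+1$ cuts whose closed slabs are disjoint and in increasing order. These form a semisimplicial space over $\mathcal F$. Let $D'_k\subset D_k$ be the subspace where all the homotopies are constant.

Running the homotopies simultaneously, and retaining their unused parts, deformation retracts $D_k$ onto $D'_k$. Forgetting the slabs, which are a convex choice, gives an equivalence from $D'_k$ to the part of $\mathcal B_1(R;b)_k$ with distinct walls. By stretching, that part is equivalent to the whole. It remains to show that $\|D_\bullet\|\to\mathcal F$ is a weak equivalence.

We first show that cuts exist locally in any prescribed slab $R\times I$. Let $W$ be a family over a manifold, and choose a cubical neighborhood $U$ of a parameter $p$, with $p$ as origin. Choose a compact interval $I'\subset\operatorname{int}I$. Over $U\times[0,1]$, prescribe the family
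$$W_{(1-s)u}\ \text{ near }R\times I',\qquad W_u\ \text{ near }\partial(R\times I).$$
These agree on the overlap, where both equal $b\times\mathbb R$. Over $U\times\{0\}\cup\{0\}\times[0,1]$, they are extended to all of $R\times I$ by $W_u$.

Apply microflexibility to one coordinate of $U$ at a time. Each step is a lifting problem of the kind in (F3), because a homeomorphism of the square carries two adjacent sides to one side. After shrinking $U$, we obtain a homotopy supported in the slab, from $W_u$ to a family that equals $W_p$ near $R\times I'$.

Follow it by the isotopy that (F2) provides for $W_p$ inside $I'$. Finally, transport the structure along the collapse of a small collar to make the wall strict. This gives a cut.

Now consider the stalk of $D_\bullet$ over a germ of a family at $p$. It is the order complex of the germs of cuts, where one cut precedes another if its slab lies strictly lower at $p$. Every finite set of cuts has an upper bound, by what we just proved. The stalk is therefore contractible, and (F4) applies. ∎

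### 4.2 The inductive step

We use two standard facts [Lu, §6.1]. Realization commutes with homotopy pullbacks over a constant base. Groupoid objects in spaces are exactly the Čech nerves of $\pi_0$-surjective maps, and realization recovers the target of the map.

**Proposition 4.2.** *Let $n\geq1$. If $H(n-1,R\times[0,\ell])$ holds for all $\ell>0$, then $H(n,R)$ holds.*

*Proof.* Let $A_\bullet$ be the realization of $\mathcal B_n(R;b)$ in its last $n-1$ directions. By Lemma 3.3 it is a Segal space with $A_0\simeq O$. It is augmented over $\Gamma$.

Let $\Gamma'$ be the space of formal sections along $\{x_1=0\}$, with the same boundary condition. Translation identifies $\Gamma$ with $\mathrm{Map}(\mathbb R,\Gamma')\simeq\Gamma'$. It also identifies the formal sections for $(R\times[0,\ell];b_{V,V'})$ with the paths in $\Gamma'$ from $V$ to $V'$ that are stationary near their ends.

On $A_0$, evaluation at $x_1=0$ is linearly homotopic to evaluation at the wall, which depends only on the object $V$. Consider the map
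$$A_1\to A_0\times^h_\Gamma A_0$$
on homotopy fibers over $(V,V')$. It sends $W$ to its path of formal sections between the two walls. By Lemma 3.3, this is the union over $\ell$ of the scanning maps for $R\times[0,\ell]$, so it is an equivalence. Together with the Segal condition, this shows that $A_\bullet$ is the Čech nerve of $O\to\Gamma$.

It remains to see that $O\to\Gamma$ is surjective on $\pi_0$. By (F3), each component of $\Gamma$ contains an actual manifold $W\subset R\times\mathbb R^n$. Use (F2) to make $W$ cylindrical near a level of $x_n$, and push both sides of that level to infinity. The result is $W'\times\mathbb R$ with $W'\in\psi_{d-1}(R\times\mathbb R^{n-1};b\times\mathbb R^{n-1})$. Repeat with $W'$. After $n$ steps we reach $O$. ∎

**Corollary 4.3.** *For $n\geq1$, $H(n,R)$ holds if $R$ is compact or has no compact components.*

*Proof.* Both classes are closed under multiplication by $[0,\ell]$. Induct, starting from $n=1$ for the first class and from $n=0$ for the second. ∎

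### 4.3 Infinite products and the main theorem

**Proposition 4.4.** *Let $\mathcal C_i$ be reversible $n$-fold Segal spaces, with $n\ge2$. Then $\|\prod_i\mathcal C_i\|\to\prod_i\|\mathcal C_i\|$ is a weak equivalence.*

*Proof.* Reversibility passes to products and to morphism objects. Let $\mathcal C$ be reversible. Realizing its last $n-1$ directions gives a Segal space with morphism spaces $\|\mathcal C(x,y)\|$. Every morphism there has a left inverse up to homotopy, so this Segal space is a groupoid object.

Hence two objects lie in the same component of $\|\mathcal C\|$ exactly when there is a 1-morphism between them. Moreover,
$$\Omega_x\|\mathcal C\|\simeq\|\mathcal C(x,x)\|.$$
So the map in the statement is bijective on $\pi_0$, and on loop spaces it is
$$\Bigl\|\prod_i\mathcal C_i(x_i,x_i)\Bigr\|\to\prod_i\|\mathcal C_i(x_i,x_i)\|.$$
For $n\ge3$ this is an equivalence by induction.

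For $n=2$, each $\mathcal C_i(x_i,x_i)$ is a simplicial object in $E_1$-spaces. Represent it by a simplicial object in Kan simplicial monoids, and let $S_i$ be the diagonal. Any product of the $S_i$, with repetitions allowed, models the loop space of the realization of the corresponding product of the $\mathcal C_i$. Its monoid of components is therefore a group. Theorem A.1 of the appendix now applies. ∎

*Proof of Theorem A.* Write $M=M_0\sqcup\coprod_{i\geq1}M_i$, where $M_0$ has no compact components and the other $M_i$ are compact. Lemma 3.2(1) and Corollary 4.3 give the theorem for each piece.

Spaces of sections take disjoint unions to products, and so does $\mathrm{Bord}$ by Lemma 3.2(2). Realization preserves finite products, which proves (2). For $n\ge2$ it preserves the whole product, by Lemma 3.4 and Proposition 4.4. This proves (1). The last assertion is Example 6.1. ∎

**Remark 4.5.** Theorem 6.2 in the arXiv version of [SP] also asserts that realizing the last $i$ directions gives $\mathrm{Bord}_{d;n-i}(M\times\mathbb R^i)$ levelwise. This can fail for $0<i<n$, because such a realization leaves the space of objects unchanged.

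For example, take $d=n=2$, $i=1$ and $M=D^1$, with no structure. One space of objects is $\psi_0(D^1)$, which has infinitely many components. The other is $\psi_1(D^1\times\mathbb R)\simeq\Omega\mathbb{RP}^2$, which has two. The Čech nerve in Proposition 4.2 replaces that assertion.

## 5. Thom spaces and Madsen–Tillmann spectra

In this section $\mathrm{CAT}=\mathrm{Top}$ and $c=q-d\geq0$.

### 5.1 The space of topological submanifolds

Let $\mathcal P$ be a space with a map to $\psi_d(\mathbb R^q)$. Put $A=\mathcal P\times\mathbb R^q$. Let $E$ and $A^\circ$ be the subspaces of pairs $(p,y)$ with $y\in W_p$ and $y\notin W_p$ respectively. The next lemma is a parametrized form of Fadell's construction of normal fibrations [Fa].

**Lemma 5.1.** *The homotopy cofiber of $A^\circ\to A$ is the Thom space of an $S^{c-1}$-fibration over $E$, naturally in $\mathcal P$.*

*Proof.* Let $L$ be the space of pairs $(p,\gamma)$, where $\gamma:[0,1]\to\mathbb R^q$ meets $W_p$ exactly at time $0$. We show that $A$ is the homotopy pushout of the endpoint maps $E\leftarrow L\to A^\circ$, and that $L\to E$ has homotopy fiber $S^{c-1}$.

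First let $\mathcal P$ be a manifold. Consider the open sets $Z\subset A$ that either miss $E$ or are images of charts $U\times\mathbb R^q$ with $U$ contractible. They form a basis. By [DI, Prop. 4.6], each of the four spaces is the homotopy colimit of its parts over these sets. For $L$, the part over $Z$ consists of the paths starting in $Z$. By shortening paths, it is equivalent to the space of paths lying in $Z$.

The pushout assertion is trivial if $Z$ misses $E$. In a chart, the diagram is equivalent to $*\leftarrow S^{c-1}\xrightarrow{=}S^{c-1}$, and $Z$ is contractible. So the assertion holds for each $Z$, and hence for $A$. Inclusions of charts induce equivalences of these spheres. By descent [Lu, §6.1.3], the spheres are the homotopy fibers of $L\to E$.

A general $\mathcal P$ is, as a presheaf, the homotopy colimit of the manifolds mapping to it. The four spaces are the corresponding homotopy colimits of their pullbacks, and base change preserves the spheres. A second application of descent finishes the proof. ∎

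Let $G_q$ be the space of pairs consisting of a point $x\in X$ and a germ of a locally flat embedding $(\xi_x,0)\to(\mathbb R^q,0)$. Families are required to be locally flat as families. This is the structured topological Grassmannian.

**Theorem 5.2.** *The space $\psi_d(\mathbb R^q)$ is weakly equivalent to the Thom space of an $S^{q-d-1}$-fibration over $G_q$. Moreover $\operatorname{colim}_qG_q\to X$ is a weak equivalence.*

*Proof.* Apply Lemma 5.1 with $\mathcal P=\psi_d(\mathbb R^q)$. Translation gives
$$A^\circ\simeq\{W:0\notin W\},\qquad E\simeq\{W:0\in W\}.$$
The first space contracts to $\emptyset$ through $\{y:sy\in W\}$, for $s\in[0,1]$. Hence the cofiber in the lemma is equivalent to $\psi_d(\mathbb R^q)$.

The second space is equivalent to its space of germs at $0$. To see this for a compact family, pull back along an isotopy of embeddings of $\mathbb R^q$ that is fixed near $0$ and ends in a sufficiently small ball.

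Evaluating the structure at $0$ maps the space of germs to $G_q$. This map is a trivial fibration. Indeed, over a simplex $\Delta$ the embedding identifies the germ of $W$ with that of $\Delta\times\mathbb R^d$. A structure given on $\partial\Delta\times\mathbb R^d\cup\Delta\times\{0\}$ extends by transport along a retraction. Thus $E\simeq G_q$.

Finally, $G_q\to X$ is a bundle whose fiber $V_q$ is the space of germs of locally flat embeddings $\iota:(\mathbb R^d,0)\to(\mathbb R^q,0)$. The inclusion $V_q\to V_{q+d}$ is nullhomotopic, first through $v\mapsto(\iota(v),sv)$ and then through $v\mapsto((1-s)\iota(v),v)$.

Both homotopies are locally flat families. The second consists of graphs. The first is obtained by the shears $(y,z)\mapsto(y,z+s\,r(y))$, where $r$ is a local left inverse of $\iota$. So $\operatorname{colim}V_q$ is contractible. ∎

### 5.2 The spectrum

The spaces $\psi_d(\mathbb R^q)$ form an orthogonal spectrum $\Psi$, with structure maps $(W,t)\mapsto W\times\{t\}$.

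We model $MT\xi=X^{-\xi}$ as follows. Consider pairs $(x,\phi)$, where $x\in X$ and $\phi:\xi_x\times\mathbb R^c\to\mathbb R^q$ is a homeomorphism preserving the origin. Let $X_q$ be the homotopy orbits of $\mathrm{Top}(c)$ on this space, and let $\eta_q$ be the associated $\mathbb R^c$-bundle. We then have compatible trivializations $\phi:\xi\oplus\eta_q\cong\mathbb R^q$.

The homotopy fiber of $X_q\to X$ is the homotopy quotient $\mathrm{Top}(q)/\mathrm{Top}(q-d)$. This becomes contractible in the colimit, since shifting coordinates is homotopic to the standard inclusion at each finite stage. Thus $\operatorname{hocolim}X_q\simeq X$, and the Thom spaces $Th(\eta_q)$ form $MT\xi$.

The fiberwise tangent microbundle of the total space of $\xi$ is canonically $\xi$ along the zero section. By homotopy invariance of microbundles, this identification extends to a structure on the family of fibers $\xi_x$. Define a map of spectra
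$$MT\xi\to\Psi,\qquad v\mapsto\phi(\xi_x\times\{v\}),\quad\infty\mapsto\emptyset.$$

**Proposition 5.3.** *This map is a stable equivalence.*

*Proof.* Apply Lemma 5.1 with $\mathcal P$ the fiberwise one-point compactification of $\eta_q$. Here $E=\xi\oplus\eta_q\simeq X_q$. Over a point of $X_q$, the pair $(A,A^\circ)$ is
$$\bigl(S^c\times\mathbb R^d\times\mathbb R^c,\ \{(v,z,u):u\ne v\}\bigr).$$
The map $v\mapsto(v,0,0)$ from $(S^c,\infty)$ to this pair is an equivalence on both terms. By naturality, $Th(\eta_q)\to\psi_d(\mathbb R^q)$ is therefore the map of Thom spaces covering a map $X_q\to G_q$ over $X$.

Replacing a family $W$ over $\mathcal P$ by the family $W\times\{t\}$ over $\mathcal P\times S^1$ multiplies the pair $(A,A^\circ)$ by
$$\bigl(S^1\times\mathbb R,\ \{(t,u):u\ne t\}\bigr)\simeq(S^1,\infty).$$
The Thom classes multiply accordingly. Under the Thom isomorphisms, the structure maps therefore correspond, up to sign, to the stabilizations of $X_q$ and $G_q$.

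Let $\mathbb Z^w$ be the orientation system of $\xi$. On spectrum homology our map is
$$\operatorname{colim}_qH_{*+d}(X_q;\mathbb Z^w)\to\operatorname{colim}_qH_{*+d}(G_q;\mathbb Z^w).$$
Both sides map isomorphically to $H_{*+d}(X;\mathbb Z^w)$, so this is an isomorphism. Both spectra are $(-d)$-connective, and the result follows. ∎

### 5.3 The symmetric monoidal bordism category

As in [SP], little $p$-cubes act on $\mathrm{Bord}(D^p)$ by placing manifolds side by side, over the contractible space of wall positions. The colimit over $p$ is the symmetric monoidal $n$-fold Segal space $\mathrm{Bord}^\xi_{d;n}$.

*Proof of Theorem B.* By Theorem A and (F3), forgetting the walls is an equivalence of $E_\infty$-spaces
$$\|\mathrm{Bord}^\xi_{d;n}\|\to Z_n:=\operatorname{colim}_p\psi_d(D^p\times\mathbb R^n).$$
Translation in the first $p$ coordinates defines maps
$$\psi_d(D^p\times\mathbb R^n)\to\Omega^p\psi_d(\mathbb R^{p+n}),\qquad W\mapsto(y\mapsto W+y).$$
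After passing to germs at the origin and reflecting $y$, these are the scanning maps. They are therefore equivalences for $n\geq1$. They are also compatible with stabilization in both $p$ and $n$. Hence the $Z_n$, for $n\geq1$, form an $\Omega$-spectrum equivalent to $\Psi$, and so to $MT\xi$.

The structure maps $Z_n\to\Omega Z_{n+1}$ commute with the action of little cubes. So this is a spectrum object in $E_\infty$-spaces. By the Eckmann–Hilton argument, the given $E_\infty$-structure on $Z_n$ agrees with its infinite loop structure. (Compare [Ng] for the smooth case with $n=1$.) ∎

## 6. Examples and applications

### 6.1 The hypothesis for $n=1$

**Example 6.1.** Take $d=0$, $n=1$ and $X=\{a,b\}$, and let $M=\mathbb N$ be a countable 0-manifold. Let $F^+\subset F$ be the free monoid and the free group on $a,b$.

The space $\mathrm{Bord}(pt)$ is equivalent to the nerve of $F^+$, and $\psi_0(\mathbb R)\simeq S^1\vee S^1=BF$. By Lemma 3.2, the scanning map for $M$ is
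$$B\Bigl(\prod_{\mathbb N}F^+\Bigr)\to\prod_{\mathbb N}BF.$$
The fundamental group of the source is generated by $\prod F^+$. So, for any sequence in its image, the number of sign changes in the reduced words is bounded. The sequence $((ab^{-1})^j)_{j\in\mathbb N}$ is therefore not in the image, and scanning is not a weak equivalence.

### 6.2 Invertible theories of topological 4-manifolds

The Picard subcategory of the category $\mathsf{Vect}_n$ of $n$-vector spaces models $K(\mathbb C^\times,n)$. For $1\le n\le4$, the invertible theories of smooth oriented 4-manifolds with this target form the group $(\mathbb C^\times)^2$ [SP, Thm. 7.6]. We compare them with topological theories along $MTSO(4)\to MTS\mathrm{Top}(4)$.

**Theorem 6.2.** *For $1\le n\le4$, each of these theories has exactly two extensions to oriented topological manifolds, up to isomorphism. They differ by the theory $(-1)^{ks}$ defined by the Kirby–Siebenmann class.*

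*Proof.* Put
$$S=p_{\ge4-n}\Sigma^4MTSO(4),\qquad T=p_{\ge4-n}\Sigma^4MTS\mathrm{Top}(4).$$
By Theorem B, the topological theories form the group $H^4(T;\mathbb C^\times)=\mathrm{Hom}(H_4T,\mathbb C^\times)$. The same holds for the smooth theories with $S$ in place of $T$.

The space $\mathrm{Top}(4)/O(4)$ is 2-connected, and its $\pi_3=\mathbb Z/2$ is detected by $ks$ [FQ, §8.7]. By the Thom isomorphism, the cofiber $C$ of $\Sigma^4MTSO(4)\to\Sigma^4MTS\mathrm{Top}(4)$ is 3-connected with $H_4C=\mathbb Z/2$.

The groups $\pi_0,\dots,\pi_3$ of $\Sigma^4MTSO(4)$ are $\mathbb Z,0,0,0$ [SP, §7.2]. The map is therefore an isomorphism in these degrees, and $C$ is also the cofiber of $S\to T$.

By [SP, Thm. 7.4], $H_3S=0$ and $H_4S=\mathbb Z^2$, and the latter is detected rationally by the Euler class and $p_1$. Both classes are defined rationally for topological bundles, so $H_4S\to H_4T$ is injective. We obtain an exact sequence
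$$0\to H_4S\to H_4T\xrightarrow{ks}\mathbb Z/2\to0.$$
Applying the exact functor $\mathrm{Hom}(-,\mathbb C^\times)$ proves the theorem. ∎

## Appendix A. Products of simplicial monoids

For a family $(S_i)_{i\in I}$ and a set $J$ with a map $\alpha:J\to I$, write $S_j=S_{\alpha(j)}$ and $S_J=\prod_{j\in J}S_j$.

**Theorem A.1.** *Let $S_i$ be simplicial monoids, not necessarily Kan, such that $\pi_0S_J$ is a group for every $J\to I$. Then $|\prod_iS_i|\to\prod_i|S_i|$ is a weak equivalence.*

This is an analogue of Carlsson's theorem that algebraic K-theory commutes with infinite products [Ca]; see also [KW]. The proof replaces many consecutive steps by one simultaneous step. That device is related to the Eilenberg swindle and to the commutator length bounds of [BIP].

*Proof.* Let $G_i=\mathrm{Ex}^\infty S_i$. Let $F_i$ be the pullback to $S_i$ of the fibration of paths in $G_i$ starting at $1$. It is a weakly contractible simplicial monoid.

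The product $F_J$ is the homotopy fiber of $S_J\to G_J$, which is a $\pi_0$-surjective map of grouplike monoids. So $F_J$ is grouplike. Since the $G_j$ are Kan, it suffices to prove that $F_J$ is weakly contractible. We show that $\pi_kF_J$ is trivial by induction on $k$, for all $J$ at once.

**Step 1: components.** Let $x=(x_j)$ be a vertex. For each $j$ choose vertices $x_j=x_{j,0},\dots,x_{j,r_j}=1$, with consecutive ones joined by a pair of edges $\cdot\leftarrow\cdot\to\cdot$. Put $w_j=x_{j,1}\cdots x_{j,r_j-1}$.

Multiplying these pairs of edges gives a single pair of edges joining $x_jw_j$ to $w_j$. Hence $[x][w]=[w]$ in the group $\pi_0F_J$, and $[x]=1$.

**Step 2: a uniform contraction of low skeleta.** Let $k\ge1$, and suppose that all the $F_J$ are $(k-1)$-connected. We claim that there is one integer $N$ with the following property. For every $j$, the inclusion of $\mathrm{sk}_{k+1}F_j$ into $E_j:=\mathrm{Ex}^NF_j$ is simplicially homotopic to a map $\rho_j$ that sends the $(k-1)$-skeleton to $1$.

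We construct the homotopies one skeleton at a time. The extension problems in a given dimension are indexed by a set $J'$ over $I$. Since $\mathrm{Ex}^N$ preserves all products, they assemble into a single finite extension problem in $\mathrm{Ex}^NF_{J'}$. This has a solution in the $(k-1)$-connected Kan complex $\mathrm{Ex}^\infty F_{J'}$, and hence after a finite increase of $N$. There are finitely many dimensions to treat, so the claim follows.

**Step 3: invariance under reordering.** Let $Z_j$ be the monoid of $k$-simplices of $E_j$ with constant boundary $1$. By Eckmann–Hilton, taking homotopy classes is a homomorphism
$$\phi:\prod_jZ_j\to\pi_kE_J\cong\pi_kF_J$$
to an abelian group. We claim that $\phi(x)=\phi(y)$ whenever each $y_j$ is obtained from $x_j$ by reordering factors.

For each $j$ choose a chain $x_j=x_{j,0},\dots,x_{j,r_j}=y_j$ in which
$$x_{j,l-1}=p_{j,l}\,a_{j,l}\,b_{j,l}\,q_{j,l},\qquad x_{j,l}=p_{j,l}\,b_{j,l}\,a_{j,l}\,q_{j,l}.$$
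Let $J'$ be the set of pairs $(j,l)$. Then $[pabq]=[pbaq]$ in the abelian group $\pi_kE_{J'}$.

Ordered multiplication over $l$ is a pointed simplicial map $E_{J'}\to E_J$. Applying it gives $\phi(xw)=\phi(wy)$, where $w_j=x_{j,1}\cdots x_{j,r_j-1}$. Cancelling $\phi(w)$ proves the claim.

**Step 4: homology.** Let $C_*$ denote unnormalized chains. On sequences of chains with nonnegative coefficients define
$$\Phi\Bigl(\bigl(\textstyle\sum_l\sigma_{j,l}\bigr)_j\Bigr)=\phi\Bigl(\bigl(\textstyle\prod_l\rho_j\sigma_{j,l}\bigr)_j\Bigr).$$
By Step 3 this is well defined and additive. It therefore extends to a homomorphism $\Phi:\prod_jC_k(F_j)\to\pi_kE_J$.

Given $(k+1)$-simplices $\tau_{j,l}$, the sequence $(\prod_l\rho_j\tau_{j,l})_j$ is a single $(k+1)$-simplex of $E_J$ with constant $(k-1)$-skeleton. The homotopy addition theorem then shows that $\Phi$ vanishes on every sequence of boundaries. Each $F_j$ is acyclic, so $\Phi$ vanishes on every sequence of cycles.

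Now let $z=\sum n_\sigma\sigma$ be a $k$-cycle of $F_J$, and put $\rho=\prod\rho_j$. The projections $z_j$ of $z$ are cycles, so
$$0=\Phi((z_j)_j)=\sum n_\sigma[\rho\sigma].$$
The Hurewicz image of the right side is $\rho_*[z]$. This equals $[z]$ in $H_kE_J\cong H_kF_J$, because the homotopies of Step 2 combine to a homotopy from the inclusion to $\rho$. Thus $H_kF_J=0$. Since $F_J$ is a $(k-1)$-connected H-space, the Hurewicz theorem gives $\pi_kF_J=0$. ∎
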